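# Wombling on Boundaries Selected from the Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wombling measures summarize rates of change across a curve or a space-time surface. Their distribution theory treats the surface as given, although it is often a contour drawn from the same data. We construct confidence intervals for wombling measures that have finite-sample coverage under Gaussian noise for every measurable selection rule, design and covariance kernel. The data are neither split nor randomized. The construction rests on a Bernstein inequality for Stein's identity whose variance and scale parameters are observed. For contours of a Matérn posterior mean near a regular level set, the intervals are asymptotically as short as those for a surface fixed in advance, and their rate is optimal. We also determine when the usual credible interval survives contouring. For the normal gradient across regular level sets in $d$ dimensions, it is asymptotically valid exactly when the Matérn smoothness exceeds $(d+1)/2$. On a flat field it reports a boundary with probability tending to one.

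## 1 Introduction

Locating zones of rapid change in a spatial surface is a problem that goes back to Womble (1951). Model-based wombling attaches to each candidate curve an integral of the normal gradient or curvature, and calls the curve a boundary if the posterior interval for that integral excludes zero (Banerjee and Gelfand, 2006). Halder, Li and Banerjee (2024) extend this to surfaces swept out by curves moving in time.

Investigators seldom know the boundary beforehand. The simulations and the neuroimaging analysis of Halder, Li and Banerjee (2024) use level curves obtained from the data under study (see also Halder, Stinziano and Persi, 2026). A fitted surface increases across each of its own contours, even when it is fitted to pure noise. We therefore ask whether a boundary can be found and assessed with one data set, and what this costs.

The usual tools of selective inference (see, e.g., Neufeld, Perry and Witten, 2026) do not settle the question. Conditioning on the selection (Lee et al., 2016) can leave no randomness, because every point of a contour imposes a linear equation on the data. Simultaneous inference (Berk et al., 2013) loses a power of the sample size, as we show in Section 4.4. Splitting and randomization (Rasines and Young, 2023; Zrnic and Jordan, 2023) change the boundary that is reported. Work on the location of a true level set (Bolin and Lindgren, 2015), or on integrals over it (Qiao, 2021), concerns a different target.

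Our starting point is that the bias of a data-dependent contrast is the expected divergence of its weights (Stein, 1981). The closest earlier work is by Bellec and Zhang (2021, 2023). They give the variance of the corrected error and normal approximations to it, for Sobolev weights and in terms of expectations under the unknown mean. We prove an exponential bound that involves only observed quantities and requires no global regularity. The proof uses the Gaussian change of variables of Ramer (1974), which is known to give exponential moments under global conditions (Üstünel and Zakai, 2000). The new step is an observable condition under which the change of variables is injective. We then analyze these quantities for contours of a Gaussian process fit on scattered sites.

Section 2 introduces selected wombling measures. Section 3 gives the inequality and the intervals. Section 4 treats their length and the behavior of uncorrected Bayesian wombling, and Section 5 discusses limitations. All proofs are in the Supplement.

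## 2 Wombling on Selected Surfaces

### 2.1 Wombling measures

We observe
$$y_i=f(x_i)+\epsilon_i,\qquad x_i\in D=[0,1]^d,\quad i=1,\dots,N,$$
where $d\ge2$ and the $\epsilon_i$ are independent Gaussian errors of known variance, scaled to be one. Two spatial coordinates and time give $d=3$. Probabilities are computed with $f$ fixed, and $\theta=(f(x_i))_{i\le N}$.

For a surface $\mathscr C$ with unit normal $\mathbf n$, a wombling measure of order $k\ge1$ is
$$\Gamma(g)=\int_{\mathscr C}w(x)\,A(\mathbf n)^{\mathsf T}\nabla^{\otimes k}g(x)\,d\mathscr A,\tag{1}$$
where $w\ge0$ is a window and $A$ is a smooth function on the sphere. The choice $k=1$, $A(\mathbf n)=\mathbf n$ gives the *flux*. The eight measures of Halder, Li and Banerjee (2024) have $A(\mathbf n)=(0,0,n_t)^{\otimes i}\otimes(\mathbf n_s,0)^{\otimes j}$ with $0\le i,j\le2$ and $i+j\ge1$. Dividing by the observed area converts an interval for (1) into one for the average measure.

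### 2.2 Posterior quantities and selection rules

Let $K$ be a covariance kernel with reproducing kernel Hilbert space $\mathcal H$ on $D$, and let $K_N=[K(x_i,x_j)]$. Put
$$\ell(x)=(K_N+I)^{-1}(K(x,x_i))_{i\le N},\qquad g_a(x)=\ell(x)^{\mathsf T}a,\qquad \|g\|_N^2=\|g\|_{\mathcal H}^2+\sum_i g(x_i)^2 .$$
Then $\langle g_a,g\rangle_N=\sum_i a_ig(x_i)$. Under the prior $GP(0,K)$, the posterior mean is $g_y$ and the posterior covariance is the reproducing kernel of $\|\cdot\|_N$.

Let $\Gamma$ be a bounded linear functional on $\mathcal H$, with representer $\rho$ for $\langle\cdot,\cdot\rangle_N$. Its posterior is $\mathcal N(u^{\mathsf T}y,s^2)$, where $u_i=\rho(x_i)$ and $s=\|\rho\|_N$. Consequently,
$$s=\sup_{\|g\|_N\le1}|\Gamma(g)|,\qquad s^2=|u|^2+b^2,\qquad b=\sup_{\|g\|_{\mathcal H}\le1}\Big|\Gamma(g)-\sum_iu_ig(x_i)\Big|.\tag{2}$$
Fix $0<\alpha<1/2$, and write $z_t$ for the upper $t$ quantile of $\mathcal N(0,1)$. The credible interval is $u^{\mathsf T}y\pm z_{\alpha/2}s$. For a surface fixed in advance, the interval
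$$u^{\mathsf T}y\pm(z_{\alpha/2}|u|+Rb)\tag{3}$$
has coverage at least $1-\alpha$ whenever $\|f\|_{\mathcal H}\le R$ (cf. Donoho, 1994). It is our benchmark.

A *selection rule* is a Borel map $y\mapsto\Gamma_y$. It makes $u$, $s$ and $b$ functions of $y$. The target is $\Gamma_y(f)$, the true wombling measure of the reported surface.

## 3 Distribution Theory for Selected Wombling Measures

### 3.1 An inequality with observed parameters

Let $u:\mathbb R^N\to\mathbb R^N$ be any Borel map. Fix $r\in(0,\infty]$ and define
$$L(y)=\sup_{0<|a|\le r}\frac{|u(y+a)-u(y)|}{|a|},\qquad M(y)=\max\Big\{L(y),\frac{2|u(y)|}{r}\Big\}.$$
By Stepanov's theorem (Federer, 1969, 3.1.9), the Jacobian matrix $J(y)$ of $u$ exists at almost every $y$ with $L(y)<\infty$. We reset $L=\infty$ where it does not exist. Write $\|J\|_F$ for the Frobenius norm and set
$$F=u(y)^{\mathsf T}(y-\theta)-\operatorname{tr}J(y),\qquad V=|u(y)|^2+\|J(y)\|_F^2 .$$

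**Theorem 1.** *Let $y\sim\mathcal N_N(\theta,I)$. For every Borel $u$, every $\theta\in\mathbb R^N$ and every $\lambda\ne0$,*
$$\mathbb E\Big[\mathbf 1\{|\lambda|M<1\}\exp\Big\{\lambda F-\frac{\lambda^2V}{2(1-|\lambda|M)}\Big\}\Big]\le1.\tag{4}$$
*Consequently, $P\{M<\infty,\ |F|>W_\alpha(V,M)\}\le\alpha$, where*
$$W_\alpha(V,M)=\inf_{j\in\mathbb Z:\,2^j>M}\Big\{2^j\log\frac{6(1+|j|)^2}{\alpha}+\frac{V}{2(2^j-M)}\Big\}.$$

Both $V$ and $M$ depend only on the behavior of the rule within distance $r$ of the observed data. For $u(y)=By$ and $\theta=0$, the variable $F$ is a centered quadratic form, and $\|J\|_F$ and $L$ are the two norms in the Hanson–Wright inequality. Choosing $2S\le2^j<4S$ shows that
$$\max(\sqrt V,M)\le S\quad\Longrightarrow\quad W_\alpha(V,M)\le5S\log\{6(3+|\log_2S|)^2/\alpha\}.\tag{5}$$

### 3.2 Confidence intervals

Our estimate is the posterior mean corrected for selection,
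$$\widehat\Gamma=u(y)^{\mathsf T}y-\operatorname{tr}J(y).$$
Theorem 1 gives the half-length $H_1=W_\alpha(V,M)$.

A second half-length recovers the normal quantile. Fix $0<\eta<\alpha/2$ and a Borel set $\mathcal B$ with $P(\epsilon\in\mathcal B)\ge1-\eta$. Define
$$\Delta(y)=\sup_{a\in\mathcal B}|u(y)-u(y-a)|,$$
$$H_2=z_{\alpha/2-\eta}(|u|+\Delta)+W_\eta\big(\Delta^2+\|J\|_F^2,\ \max\{L,2\Delta/r\}\big).$$
Spending a little error probability on a preliminary set follows Berger and Boos (1994) and Zrnic and Fithian (2024). If an ingredient of an interval is infinite, we report the whole line.

**Theorem 2.** *For any design, kernel and selection rule, any $N$, and $i=1$ or $2$:*

*(a) the interval $\widehat\Gamma\pm H_i$ covers $u(y)^{\mathsf T}\theta=\Gamma_y(g_\theta)$ with probability at least $1-\alpha$ for every $f$;*

*(b) the interval $\widehat\Gamma\pm(H_i+Rb)$ covers $\Gamma_y(f)$ with probability at least $1-\alpha$ whenever $\|f\|_{\mathcal H}\le R$.*

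The rule may choose its level from the data, retain only the longest component, or triangulate the surface. The proof also allows any Borel weights $u(y)$, with target $u(y)^{\mathsf T}\theta$ in (a) and with $b$ given by the last formula in (2). Thus covariance parameters may be estimated or averaged over their posterior. Upper bounds may be substituted for $L$, $\Delta$ and $\|J\|_F$.

## 4 Bayesian Inference on Contours

### 4.1 Matérn contours

We now take the Matérn kernel with fixed parameters $\kappa,\phi>0$ and smoothness $\nu>k$,
$$K(x,x')=(2\pi)^{-d}\int\frac{e^{i\omega^{\mathsf T}(x-x')}}{\kappa(\phi^2+|\omega|^2)^m}\,d\omega,\qquad m=\nu+\frac d2 .$$
Then $\mathcal H$ is the Sobolev space $H^m(D)$. The effective bandwidth is $h=1/\lceil N^{1/(2m)}\rceil$.

**Assumption 1.** There is a continuous positive density $p$ on $D$ such that, for each $\delta\in(0,1]$, the ratio $\#\{i:x_i\in Q\}/(N\int_Qp)$ tends to one uniformly over cubes $Q\subset D$ of side $\delta h$.

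This holds for regular grids and, almost surely, for independent draws from $p$. We impose it from now on.

Let $w\not\equiv0$ be smooth with compact support in the interior of $D$. The selected surface is $\mathscr C_y=\{g_y=c\}$ for a fixed level $c$, with $\mathbf n=\nabla g_y/|\nabla g_y|$. For the flux, the divergence theorem gives
$$\Gamma_y(g)=\int_D\mathbf 1\{g_y>c\}\,\mathcal Lg\,dx,\qquad \mathcal Lg=-\operatorname{div}(w\nabla g).\tag{6}$$
If $c$ is not a regular value of $g_y$ on $\operatorname{supp}w$, we define the flux by (6) and the other measures to be zero. At a regular value, differentiating (6) with the coarea formula shows that the flux correction is itself a surface integral:
$$\operatorname{tr}J=\int_{\mathscr C_y}\frac{\ell^{\mathsf T}\mathcal L\ell}{|\nabla g_y|}\,d\mathscr A.\tag{7}$$

To specify $H_2$, take $r=1$ and $\eta=\alpha/(3N)$. Put $\|g\|_*=\max_{j\le k+1}h^j\sup_D|\nabla^{\otimes j}g|$. Let $\mathcal B$ consist of those $a$ for which $\|g_a\|_*$ is at most the $1-\eta$ quantile of $\|g_\epsilon\|_*$.

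**Assumption 2.** We have $f\in\mathcal H$, and $\nabla f\ne0$ on $\{f=c\}\cap\operatorname{supp}w$. At some point $x_0$ of this set, with normal $\mathbf n_0$, we have $w(x_0)A(\mathbf n_0)^{\mathsf T}\mathbf n_0^{\otimes k}\ne0$.

For the flux, the last condition says only that the level set meets $\{w>0\}$.

### 4.2 Length of the corrected intervals

**Theorem 3.** *Under Assumption 2 the following hold.*

*(a) With probability tending to one, $s\asymp N^{-(m-k-1/2)/(2m)}$ and*
$$H_2\le z_{\alpha/2}|u|+C\,s\,h^{\nu-1}(\log N)^{3/2}.$$
*Hence $(H_2+Rb)/(z_{\alpha/2}|u|+Rb)\to1$ in probability for each $R>0$.*

*(b) The shifted credible interval $\widehat\Gamma\pm z_{\alpha/2}s$ has asymptotic coverage at least $1-\alpha$ for $\Gamma_y(f)$.*

*(c) Let $R>\|f\|_{\mathcal H}$, and let $\Gamma$ be the measure on the fixed surface $\{f=c\}$. Any interval for this functional with coverage at least $1-\alpha$ over the ball of radius $R$ has expected length at least $c_1N^{-(m-k-1/2)/(2m)}$ under $f$, for some $c_1>0$.*

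The finite-sample interval thus has, to first order, the length of (3). An investigator who was told the true boundary could not improve on its rate. For the flux we can also bound the length with no condition on $f$.

**Theorem 4.** *For the flux with $\nu>1$, we have $H_2+Rb=O_P(h^{m-2}\log N)$ uniformly over $\theta\in\mathbb R^N$ and $c\in\mathbb R$. If $f\equiv0$ and $c=0$, then $s$ has exact order $h^{m-2}$ in probability.*

On a flat field, therefore, selection costs at most a logarithmic factor.

### 4.3 Coverage of the uncorrected credible interval

**Theorem 5.** *Let $I=u^{\mathsf T}y\pm z_{\alpha/2}s$ be the credible interval on $\mathscr C_y$. In (a)–(c), suppose that Assumption 2 holds.*

*(a) If $\nu>(d+1)/2$, then $I$ has asymptotic coverage at least $1-\alpha$.*

*(b) For the flux with $1<\nu<(d+1)/2$, the coverage of $I$ tends to zero.*

*(c) For the flux with $\nu=(d+1)/2$, replace the truth by $f_\delta=c+\delta(f-c)$. The upper limit of the coverage as $N\to\infty$ tends to zero as $\delta\downarrow0$.*

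*(d) For the flux with any $\nu>1$, if $f\equiv0$ and $c=0$, then $P\{I\subset(0,\infty)\}\to1$.*

The common choice $\nu=3/2$ is critical in the plane and has limiting coverage zero in three dimensions. These failures are caused by selection. On a fixed surface the bias is $o(s)$ by Lemma 1(d) below, so $I$ is asymptotically valid there. Theorem 5 concerns fixed smooth fields, and is consistent with the exact calibration of $I$ on average over the prior.

### 4.4 Comparison with simultaneous inference

One might instead protect against every smooth surface at once. For an integer $\beta\ge1$, consider the graphs $x_d=1/2+\zeta(x_1,\dots,x_{d-1})$ with $\|\zeta\|_{C^\beta}\le1/8$, and put $q=(d-1)/\beta$.

**Proposition 1.** *Let $\nu>1$, $R>0$, and $w>0$ on $[1/3,2/3]^d$. Suppose a family of intervals covers the fluxes through all these graphs simultaneously, with probability at least $1-\alpha$ whenever $\|f\|_{\mathcal H}\le R$. For large $N$ there is such an $f$ under which, with probability at least $1/4$, some interval has length at least $c_1N^{-(m-3/2)/(2m+q)}$.*

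This exceeds the length in Theorem 3 by a power of $N$.

## 5 Discussion

A wombling boundary can be selected and assessed with the same observations. The correction is the divergence of the selected weights, and the remaining error is controlled by their local stability. Theorems 1 and 2 use no geometry, so they apply to any data-dependent contrast of a Gaussian mean.

There are limitations. Coverage is averaged over the selection, and the rule must be specified in advance, although a free choice among finitely many rules can be handled by dividing $\alpha$. Unstable rules produce long intervals. An unknown noise variance requires a union over a confidence interval for it.

Theorem 2 covers the nonseparable kernel and hierarchical fit of Halder, Li and Banerjee (2024), but Section 4 is restricted to isotropic Matérn kernels with fixed parameters. Extending the length results, and computing tight numerical bounds for $L$ and $\Delta$, are left for future work.

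# Supplementary Materials

## S1 Proofs of the finite-sample results

**Proof of Theorem 1.** The sets $\{L>t\}$ are, up to a null set, projections of Borel sets, so they are Lebesgue measurable. The same applies to $\Delta$. Let
$$G=\{y:|\lambda|M(y)<1\},\qquad T(y)=y-\lambda u(y).$$

We first show that $T$ is injective on $G$. Suppose that $y\ne y'$ lie in $G$ and $T(y)=T(y')$. Then
$$|y-y'|=|\lambda|\,|u(y)-u(y')|\le|\lambda|\{|u(y)|+|u(y')|\}<r .$$
The definition of $L$ now gives $|y-y'|\le|\lambda|L(y)|y-y'|<|y-y'|$, a contradiction.

Partition $G$ into countably many measurable sets of diameter less than $r$. On each, $T$ is Lipschitz and so has a Lipschitz extension to $\mathbb R^N$. The derivative of the extension equals $I-\lambda J$ almost everywhere on that set. Let $\varphi$ denote the standard Gaussian density. The area formula (Federer, 1969, 3.2.5) and injectivity yield
$$\int_G\varphi\{T(y)-\theta\}\,|\det(I-\lambda J)|\,dy=\int_{T(G)}\varphi(z-\theta)\,dz\le1.$$
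Equivalently,
$$\mathbb E\big[\mathbf 1_G\,|\det(I-\lambda J)|\exp\{\lambda u^{\mathsf T}(y-\theta)-\lambda^2|u|^2/2\}\big]\le1.$$

The operator norm of $J$ is at most $M$, so $|\operatorname{tr}J^j|\le\|J\|_F^2M^{j-2}$ for $j\ge2$. Hence, on $G$,
$$\log|\det(I-\lambda J)|=-\sum_{j\ge1}\frac{\lambda^j\operatorname{tr}J^j}{j}\ge-\lambda\operatorname{tr}J-\frac{\lambda^2\|J\|_F^2}{2(1-|\lambda|M)} .$$
This proves (4).

For the last assertion, apply Markov's inequality at each $\lambda=\pm2^{-j}$ with error probability $\alpha/\{6(1+|j|)^2\}$. These probabilities sum to $\alpha(\pi^2/3-1)/3<\alpha$. ∎

**Proof of Theorem 2.** Since $\widehat\Gamma-u^{\mathsf T}\theta=F$, part (a) for $H_1$ is Theorem 1. For $H_2$, let $u_0=u(\theta)$, a nonrandom vector, and write
$$F=u_0^{\mathsf T}\epsilon+F',\qquad F'=(u-u_0)^{\mathsf T}\epsilon-\operatorname{tr}J.\tag{S1}$$
The map $u-u_0$ has the same $L$ and $J$ as $u$. On $\{L<\infty\}$, outside events of probabilities at most $\eta$, $\alpha-2\eta$ and $\eta$ respectively, we have
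$$|u-u_0|\le\Delta,\qquad |u_0^{\mathsf T}\epsilon|\le z_{\alpha/2-\eta}|u_0|,$$
$$|F'|\le W_\eta\big(|u-u_0|^2+\|J\|_F^2,\ \max\{L,2|u-u_0|/r\}\big).$$
Since $W_\eta$ is nondecreasing in both arguments, these imply $|F|\le H_2$. Part (b) follows because $|\Gamma_y(f)-u^{\mathsf T}\theta|\le Rb$ for every $y$. ∎

## S2 Properties of the Matérn smoother

From here on $N$ is large, and $C,c_1$ denote positive constants independent of $N$. Put $\sigma=h^\nu$. Partition $D$ into $h^{-d}$ cubes $Q$ of side $h$. By Assumption 1, each contains of order $\sigma^{-2}$ sites.

Let $\|g\|_{Q,\gamma}$ be the $C^\gamma$ norm of $g$ after $Q$ is rescaled to the unit cube. Abbreviate $\|g\|_Q=\|g\|_{Q,k+1}$, so that $\|g\|_*\asymp\max_Q\|g\|_Q$. We identify $g\in\mathcal H$ with its extension of least norm. With the unitary Fourier transform, $\|g\|_{\mathcal H}^2=\kappa\int(\phi^2+|\omega|^2)^m|\hat g|^2$.

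**Lemma 1.** *Fix $\gamma$ with $k+1<\gamma<\min(k+2,2\nu)$.*

*(a) $\sum_Q\|g\|_{Q,k}^2\le C\sigma^2\|g\|_N^2$ for all $g\in\mathcal H$.*

*(b) $\sum_Q\|g_a\|_{Q,\gamma}^2\le C\sigma^2|a|^2$ for all $a\in\mathbb R^N$.*

*(c) $\mathbb E\|g_\epsilon\|_Q^2\le C\sigma^2$. The root mean square and the $1-\eta$ quantile of $\|g_\epsilon\|_*$ are at most $C\sigma\sqrt{\log N}$.*

*(d) If $f\in\mathcal H$, then $\|g_\theta-f\|_N\to0$ and $\sup_D|\nabla^{\otimes2}g_\theta|\le C/h$.*

**Proof.** Let $[g]_{t,Q}$ be the top-order Sobolev–Slobodeckij seminorm of order $t$ on $Q$. For $0\le j<t-d/2$,
$$\|g\|_{Q,j}^2\le C\Big\{h^{2t-d}[g]_{t,Q}^2+\sigma^2\sum_{x_i\in Q}g(x_i)^2\Big\}.\tag{S2}$$
Indeed, on the unit cube some polynomial of degree less than $t$ is within $C[g]_t$ of $g$ in $H^t$ (Dupont and Scott, 1980), and hence in $C^j$. By Assumption 1, the $C^j$ norm of such a polynomial is at most a constant times its root mean square over the rescaled sites. This gives (S2).

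We also have $\sum_Q[g]_{t,Q}^2\le C\int|\omega|^{2t}|\hat g|^2$. Taking $t=m$ proves (a).

For (b), choose $t$ with $\max(m,\gamma+d/2)<t<2m-d/2$, and let $g=\sum_i\beta_iK(\cdot,x_i)$. On any frequency cube $B$ of side $1/h$, a Gaussian majorant of $\mathbf 1_B$ gives
$$\int_B\Big|\sum_i\beta_ie^{-i\omega^{\mathsf T}x_i}\Big|^2d\omega\le Ch^{-d}\sum_{i,j}|\beta_i\beta_j|e^{-|x_i-x_j|^2/(2h^2)}\le Ch^{-d}\sigma^{-2}|\beta|^2 .$$
Now $|\hat g(\omega)|\le C|\omega|^{-2m}|\sum_i\beta_ie^{-i\omega^{\mathsf T}x_i}|$. Sum over the cubes covering $\{|\omega|>1/h\}$, using $4m-2t>d$. On the remaining frequencies use $|\omega|^{2t}\le h^{2m-2t}|\omega|^{2m}$. We obtain
$$h^{2t-d}\int|\omega|^{2t}|\hat g|^2\le C\sigma^2(\|g\|_{\mathcal H}^2+|\beta|^2).\tag{S3}$$
For $g=g_a$ we have $\beta=(K_N+I)^{-1}a$, so $|\beta|\le|a|$ and $\|g_a\|_N\le|a|$. Thus (S2) and (S3) prove (b).

By (b), the rescaled derivatives of $g_\epsilon$ up to order $k+1$ have standard deviation at most $C\sigma$. Their increments have standard deviation at most $C\sigma|z-z'|^{\gamma-k-1}$. Dudley's bound, Gaussian concentration and a union bound over cubes give (c).

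For (d), put $e=f-g_\theta$. Then $\|e\|_N^2=\langle f,e\rangle_{\mathcal H}$, so $\|e\|_N\le\|f\|_{\mathcal H}$. By (a), $e\to0$ in $C^1(D)$, and hence weakly in $\mathcal H$. Therefore $\|e\|_N\to0$.

The coefficients of $g_\theta$ are $\beta_i=e(x_i)$, so the right side of (S3) is at most $C\sigma^2$. Apply (S2) to $g_\theta$ minus its value at the center of $Q$. This gives $h^2\sup_Q|\nabla^{\otimes2}g_\theta|\le C(\sigma+h)\le Ch$. ∎

The next lemma is an equivalent-kernel limit in the spirit of Silverman (1984).

**Lemma 2.** *Let $\bar x_N$ converge to an interior point $\bar x$ of $D$, and put $p_0=p(\bar x)$. Then*
$$\sigma^{-2}\ell(\bar x_N+hz)^{\mathsf T}\ell(\bar x_N+hz')\longrightarrow(2\pi)^{-d}\int\frac{p_0\,e^{i\omega^{\mathsf T}(z-z')}}{(p_0+\kappa|\omega|^{2m})^2}\,d\omega$$
*locally uniformly, together with derivatives of order at most two in each variable.*

**Proof.** Let $\pi_N$ put mass $\sigma^2$ at each $(x_i-\bar x_N)/h$. By Assumption 1, it converges vaguely to $p_0\,dz$. The substitution $g=\sigma v\{(\cdot-\bar x_N)/h\}$ turns $\|g\|_N^2$ into
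$$\mathcal E_N(v)=\kappa\int(h^2\phi^2+|\omega|^2)^m|\hat v|^2+\int v^2\,d\pi_N .$$
Put $\mathcal E(v)=\int(p_0+\kappa|\omega|^{2m})|\hat v|^2$. Then $\mathcal E_N(\psi)\to\mathcal E(\psi)$ for $\psi\in C_c^\infty$. Let $\rho_{N,z}$ and $\rho_z$ represent evaluation at $z$ for these two forms on $H^m(\mathbb R^d)$. The two sides of the claimed limit are $\int\rho_{N,z}\rho_{N,z'}\,d\pi_N$ and $p_0\int\rho_z\rho_{z'}$.

Set $v_N=\rho_{N,z}/\mathcal E_N(\rho_{N,z})^{1/2}$. By Lemma 1(a), every subsequence has a further subsequence converging to some $v$, locally uniformly and weakly in $H^m_{\rm loc}$. The integral $\int|\omega|^{2m}|\hat v_N|^2$ is a fixed multiple of the squared top-order seminorm on $\mathbb R^d$. Lower semicontinuity on growing balls therefore gives $v\in H^m(\mathbb R^d)$ and $\mathcal E(v)\le1$. Along this subsequence,
$$\mathcal E_N(\rho_{N,z})=v_N(z)^2\to v(z)^2\le\mathcal E(\rho_z).$$
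It follows that, for each $\psi\in C_c^\infty$,
$$\limsup_N\mathcal E_N(\rho_{N,z}-\psi)\le\mathcal E(\rho_z)-2\psi(z)+\mathcal E(\psi)=\mathcal E(\rho_z-\psi).$$
Approximating $\rho_z$ and $\rho_{z'}$ by such functions proves pointwise convergence.

By Lemma 1(b), the vector-valued maps $z\mapsto\ell(\bar x_N+hz)/\sigma$ are locally bounded in $C^\gamma$, with $\gamma>2$. The Arzelà–Ascoli theorem completes the proof. ∎

Lemma 2 has three consequences, each uniform on compact subsets of the interior of $D$. The first two are
$$|\ell(x)|\asymp\sigma,\qquad \ell(x)^{\mathsf T}\mathcal L\ell(x)=\sigma^2h^{-2}\{w(x)\mu(x)+o(1)\},\tag{S4}$$
where
$$\mu(x)=(2\pi)^{-d}\int\frac{|\omega|^2p(x)}{\{p(x)+\kappa|\omega|^{2m}\}^2}\,d\omega$$
is continuous and positive.

For the third, let $X(z)$ be $(g_y-c)/\sigma$ on a cube $Q$ rescaled to $[0,1]^d$. Then
$$\operatorname{Var}\{t_1X(z)+t_2X(z')\}\ge c_1\{(t_1+t_2)^2+t_2^2|z-z'|^2\}.\tag{S5}$$
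To see this, consider the covariance matrix of $X(z)$ and $\{X(z')-X(z)\}/|z'-z|$. It converges uniformly by Lemma 2. The limiting spectral density is positive, so the limit is positive definite, including at the diagonal where the quotient becomes a directional derivative. Compactness gives (S5).

## S3 Regular contours

Suppose that Assumption 2 holds, and put
$$\bar s=h^{m-k-1/2}=\sigma h^{(d-1)/2-k},\qquad \mathcal U=\{y:\|g_{y-\theta}\|_*\le C_0\sigma\sqrt{\log N}\}.$$
By Lemma 1, we can choose $C_0$ so that the convex set $\mathcal U$ contains $\theta+2\mathcal B+\{a:|a|\le1\}$.

**Lemma 3.** *The map $u$ is continuously differentiable near $\mathcal U$. Uniformly for $y\in\mathcal U$,*
$$s\asymp\bar s,\qquad |Ja|\le C\bar s\,h^{-1}\|g_a\|_*,\qquad |\operatorname{tr}J|\le C\bar s\,h^{\nu-(d+1)/2}.$$
*The first relation also holds for the fixed surface $\{f=c\}$.*

**Proof.** Since $\nu>1$, Lemma 1 gives, uniformly on $\mathcal U$,
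$$\|g_y-f\|_{C^1(D)}\to0,\qquad \sup_D|\nabla^{\otimes2}g_y|\le C/h.\tag{S6}$$

*Local graphs.* Use a finite smooth partition of unity on $\operatorname{supp}w$, depending only on $f$. Each piece is supported either away from $\{f=c\}$ or inside a box of the following kind: in rotated coordinates, $\partial_df\ge c_1$ on the box, with $f<c$ on the bottom face and $f>c$ on the top face.

By (S6), pieces of the first kind contribute nothing. In each box, $\mathscr C_y$ is a graph $x_d=\zeta_y(x')$ of bounded slope. These graphs meet a family $\mathcal Q_y$ of $O(h^{1-d})$ cubes, with area $O(h^{d-1})$ in each.

*Upper bound for $s$.* By Cauchy–Schwarz and Lemma 1(a),
$$|\Gamma_y(g)|\le Ch^{d-1-k}\sum_{Q\in\mathcal Q_y}\|g\|_{Q,k}\le C\bar s\,\|g\|_N .$$

*Lower bound for $s$.* Let $\chi\ge0$ be smooth, supported in the unit ball and equal to one near zero. Put $\psi(z)=\chi(z)(\mathbf n_0^{\mathsf T}z)^k$. Where $\mathbf n_0^{\mathsf T}z=0$, we have $\nabla^{\otimes k}\psi=k!\,\chi\,\mathbf n_0^{\otimes k}$.

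Given $\delta>0$, take a fixed ball about $x_0$ on which $w$ and $\nabla g_y$ are within $\delta$ of $w(x_0)$ and $\nabla f(x_0)$. In its inner half choose of order $h^{1-d}$ points $\xi_j\in\mathscr C_y$, mutually at least $3h$ apart. Set $v=\sum_j\psi\{(\cdot-\xi_j)/h\}$.

A point $x\in\mathscr C_y$ within distance $h$ of $\xi_j$ satisfies $|\mathbf n_0^{\mathsf T}(x-\xi_j)|\le C\delta h$. The integrand of $\Gamma_y(v)$ at such a point is therefore
$$h^{-k}\big[k!\,w(x_0)A(\mathbf n_0)^{\mathsf T}\mathbf n_0^{\otimes k}\,\chi\{(x-\xi_j)/h\}+O(\delta)\big].$$
For small $\delta$, this gives $|\Gamma_y(v)|\ge c_1h^{-k}$.

The bumps have disjoint supports, so $\|v\|_{H^j}^2\le Ch^{1-2j}$ for integers $j$, and by interpolation for $j=m$. They contain $O(h^{1-2m})$ sites. Thus $\|v\|_N\le Ch^{1/2-m}$ and $s\ge c_1\bar s$. Both bounds for $s$ use only the first part of (S6), so they also apply to $\{f=c\}$.

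*The Jacobian.* For $a'\in\mathbb R^N$, each box contributes to $a'^{\mathsf T}u(y)=\Gamma_y(g_{a'})$ a term
$$\int\Psi\{x,\nabla g_y(x)\}^{\mathsf T}\nabla^{\otimes k}g_{a'}(x)\Big|_{x=(x',\zeta_y(x'))}dx',$$
where $\Psi$ is a fixed smooth function. This is continuously differentiable in $y$, because $\ell\in C^{k+1}$.

In direction $a$, the derivative of $\zeta_y$ is $\dot\zeta=-g_a/\partial_dg_y$. The derivative of $\nabla g_y$ along the graph is $\nabla g_a+\dot\zeta\,\partial_d\nabla g_y$, which is $O(\|g_a\|_Q/h)$ on $Q$ by (S6). Hence
$$|a'^{\mathsf T}Ja|\le Ch^{d-k-2}\sum_{Q\in\mathcal Q_y}\|g_{a'}\|_Q\|g_a\|_Q.\tag{S7}$$
Cauchy–Schwarz and Lemma 1(b) give the bound for $|Ja|$.

Finally, $\operatorname{tr}J=\mathbb E_\xi(\xi^{\mathsf T}J\xi)$ for an auxiliary standard Gaussian vector $\xi$. By (S7) and Lemma 1(c),
$$|\operatorname{tr}J|\le C\sigma^2h^{-k-1}=C\bar s\,h^{\nu-(d+1)/2}.\qquad ∎$$

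**Proof of Theorem 3.** (a) Work on $\{\epsilon\in\mathcal B\}$. Integrate the bound for $|Ja|$ along segments in $\mathcal U$, and use $\|J\|_F^2=\mathbb E_\xi|J\xi|^2$. With Lemma 1(b,c), this gives
$$L+\Delta+\|J\|_F\le C\bar s\,h^{\nu-1}\sqrt{\log N}.\tag{S8}$$
The bound for $H_2$ follows from (5), Lemma 3 and $z_{\alpha/2-\eta}=z_{\alpha/2}+O(1/N)$. The ratio tends to one because $z_{\alpha/2}|u|+Rb\ge\min(z_{\alpha/2},R)\,s$.

(b) Theorem 1 applied to $u-u_0$, together with (S8), shows that $F'=o_P(\bar s)$ in (S1). Also, $|\Gamma_y(g_\theta-f)|\le s\|g_\theta-f\|_N=o_P(\bar s)$. Therefore
$$\widehat\Gamma-\Gamma_y(f)=|u_0|Z+o_P(\bar s),\qquad Z\sim\mathcal N(0,1),\qquad |u_0|\le s\{1+o_P(1)\}.\tag{S9}$$
This proves (b).

(c) We use the two-point argument of Donoho (1994). Let $\rho$ represent $\Gamma$, put $\delta=\min(R-\|f\|_{\mathcal H},1-2\alpha)$, and set $f_1=f+\delta\rho/s$. Then $\|f_1\|_{\mathcal H}\le R$ and $\Gamma(f_1)-\Gamma(f)=\delta s$. The two data distributions are within $\delta/2$ in total variation. Under $f$, the interval thus contains both values with probability at least $(1-2\alpha)/2$. Lemma 3 gives $s\asymp\bar s$. ∎

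**Proof of Theorem 5(a)–(c).** The center of $I$ is $\widehat\Gamma+\operatorname{tr}J$. If $\nu>(d+1)/2$, then $\operatorname{tr}J=o_P(\bar s)$ by Lemma 3, and (S9) proves (a).

For the flux, (7), (S4) and the $C^1$ convergence of the graphs give
$$\frac{\operatorname{tr}J}{\bar s}=h^{\nu-(d+1)/2}\Big\{\int_{\{f=c\}}\frac{w\mu}{|\nabla f|}\,d\mathscr A+o_P(1)\Big\}.$$
The integral is positive. The ratio therefore diverges when $\nu<(d+1)/2$, and (S9) proves (b).

For (c), note that $f_\delta\in\mathcal H$, and that replacing $f$ by $f_\delta$ multiplies the integral by $1/\delta$. The boxes and slope bounds in Lemma 3 are unchanged once $N$ is large, depending on $\delta$. Hence $s\le C\bar s$ with $C$ independent of $\delta$. By (S9), the upper limit of the coverage is at most $P(|Z|\ge c_1/\delta-z_{\alpha/2})$. ∎

## S4 Arbitrary means and the flat field

In this section $\Gamma_y$ is the flux. Lemma 1(a) gives $\|g\|_{L^2(D)}\le Ch^m\|g\|_N$. Since $m>2$, formula (6) and Sobolev interpolation give
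$$|\Gamma_y(g)|\le C\|g\|_{H^2(D)}\le Ch^{m-2}\|g\|_N .$$
Thus, for every $y$,
$$|u|,\ b,\ s,\ \Delta\le Ch^{m-2}.\tag{S10}$$

**Proof of Theorem 5(d).** Put $U(x)=g_\epsilon(x)/\sigma$ and $U'(x)=h^2\mathcal Lg_\epsilon(x)/\sigma$. Then
$$h^2\sigma^{-1}u^{\mathsf T}y=\int_{\operatorname{supp}w}\mathbf 1\{U>0\}\,U'\,dx .$$
The integrand has mean $\operatorname{Cov}(U,U')/\sqrt{2\pi\operatorname{Var}U}$. By (S4), the integral has mean at least $c_1$.

We show that its variance tends to zero. The covariance of the integrands at $x$ and $x'$ is a continuous function of the covariance matrix of the four Gaussian variables involved. These matrices lie in a compact set on which both variances of $U$ are bounded below. The function vanishes when the cross-covariances between $x$ and $x'$ vanish.

Apply Lemma 1(b) to the bounded vectors $\ell(x)/\sigma$ and $h^2\mathcal L\ell(x)/\sigma$. It shows that the squared cross-covariances integrate over $x'$ to $O(h^d)$, uniformly in $x$. The variance therefore tends to zero. With probability tending to one,
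$$u^{\mathsf T}y\ge c_1h^{\nu-2}.\tag{S11}$$
By (S10), this is at least a constant times $h^{-d/2}s$. ∎

**Proof of Theorem 4.** For cubes meeting $\operatorname{supp}w$, define
$$\Lambda_Q=\sup_{t>0}t^{-1}\operatorname{vol}\{x\in Q:|g_y(x)-c|\le t\}.$$
The indicators in (6) for $y$ and $y+a$ differ only where $|g_y-c|\le|g_a|$. Hence
$$|a'^{\mathsf T}\{u(y+a)-u(y)\}|\le Ch^{-2}\sum_Q\Lambda_Q\|g_a\|_Q\|g_{a'}\|_Q .$$
By Lemma 1(b), $|u(y+a)-u(y)|^2\le C\sigma^2h^{-4}\sum_Q\Lambda_Q^2\|g_a\|_Q^2$. Using Lemma 1(b,c) again, we obtain, almost surely,
$$L^2+\|J\|_F^2\le C\sigma^4h^{-4}\sum_Q\Lambda_Q^2.\tag{S12}$$

We bound $\Lambda_Q$ by the Fourier method for local times (Berman, 1969). With $X$ as in (S5) and $\varphi$ the univariate normal density, put
$$Y_t=\int_{[0,1]^d}t^{-1}\varphi\{X(z)/t\}\,dz=\frac1{2\pi}\int_{[0,1]^d}\int_{\mathbb R}e^{i\tau X(z)-t^2\tau^2/2}\,d\tau\,dz .$$
Then $Y_1\le1$ and $\Lambda_Q\le Ch^d\sigma^{-1}(1+\sup_{j\ge0}Y_{2^{-j}})$.

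We have $|e^{-t^2\tau^2/2}-e^{-t^2\tau^2/8}|\le|t\tau|^{1/4}$. The modulus of a Gaussian characteristic function does not depend on the mean, so (S5) gives, uniformly in $\theta$ and $c$,
$$
\begin{aligned}
\mathbb E(Y_t-Y_{t/2})^2&\le Ct^{1/2}\iint\!\iint|\tau_1\tau_2|^{1/4}e^{-c_1\{(\tau_1+\tau_2)^2+\tau_2^2|z-z'|^2\}}\,d\tau_1\,d\tau_2\,dz\,dz'\\
&\le Ct^{1/2}\iint|z-z'|^{-3/2}\,dz\,dz'\le Ct^{1/2}.
\end{aligned}
$$
The last step uses $d\ge2$. Summing the $L^2$ norms over dyadic $t$ yields $\mathbb E\Lambda_Q^2\le Ch^{2d}\sigma^{-2}$.

The right side of (S12) thus has mean at most $C\sigma^2h^{d-4}=Ch^{2m-4}$. The first assertion follows from Markov's inequality, (S10) and (5).

Now let $f\equiv0$ and $c=0$. The number $\ell_i(x_i)$ is the posterior variance at $x_i$, which is at most $C\sigma^2$ by Lemma 1(a). Hence $\mathbb E\|g_\epsilon\|_N^2=\sum_i\ell_i(x_i)\le Ch^{-d}$. By (2), $s\ge u^{\mathsf T}y/\|g_\epsilon\|_N$. Together with (S11), this gives $h^{m-2}/s=O_P(1)$. The upper bound is (S10). ∎

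## S5 Simultaneous intervals

**Proof of Proposition 1.** Put $t=N^{-1/(2m+q)}$, so that $t\ge h$. Divide $[1/3,2/3]^{d-1}$ into $n\asymp t^{-q}$ congruent cubes of side at least $C_1t^{1/\beta}$. In cube $j$ place rescaled copies $\chi_j,\tilde\chi_j$ of two fixed nonnegative smooth bumps, with $\tilde\chi_j=1$ on $\operatorname{supp}\chi_j$.

Let $\psi$ be smooth and supported in $(-1/2,1/2)$, with $\psi'(0)=1$. For $e\in\{0,1\}^n$ and $S\subset\{1,\dots,n\}$, set
$$f_e(x)=\delta t^{m-1/2}\sum_je_j\chi_j(x')\,\psi\Big(\frac{x_d-1/2}{t}\Big),\qquad \zeta_S=t\sum_{j\notin S}\tilde\chi_j .$$
For large $C_1$, every $\zeta_S$ is admissible. For small $\delta$, Sobolev interpolation gives $\|f_e\|_{\mathcal H}\le R$. The flux of $f_e$ through the graph of $1/2+\zeta_S$ is $\sum_{j\in S}e_j\tau_j$, where $\tau_j\ge c_1\delta t^{m-3/2}/n$.

Let $\hat e$ be any vector whose fluxes lie in all the reported intervals, if one exists. Suppose the intervals cover and have length below $c_1\delta t^{m-3/2}/8$. Taking $S=\{j:e_j>\hat e_j\}$ and then $S=\{j:e_j<\hat e_j\}$ shows that $e$ and $\hat e$ differ in at most $n/4$ coordinates.

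Give $e$ the uniform distribution. A Hamming ball of radius $n/4$ has mass at most $\exp(-n/8)$. By Assumption 1,
$$\sum_if_e(x_i)^2\le C\delta^2Nt^{2m}\le C\delta^2n .$$
Fano's inequality bounds the probability of such a recovery by $8(C\delta^2n+\log2)/n$. This is at most $1/4$ for small $\delta$ and large $N$. Coverage has probability at least $1/2$, so some interval is long with probability at least $1/4$ on average over $e$, and hence for some $e$. ∎
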